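\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,total={6.5in,10in}]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Rm}{\mathbb R}
\newcommand{\Cm}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\mE}{\mathcal E}
\newcommand{\mF}{\mathcal F}
\newcommand{\mH}{\mathcal H}
\newcommand{\mI}{\mathcal I}
\newcommand{\mN}{\mathcal N}
\newcommand{\sM}{\mathsf M}
\newcommand{\sK}{\mathsf K}
\newcommand{\fc}{\mathfrak c}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{Local discretizations of elliptic Hamiltonians\\ and of their interface invariants}
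\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which self-adjoint elliptic differential Hamiltonians can be replaced by sparse Hermitian matrices without creating spurious modes. On a closed manifold, the only obstruction is the $K$-theory class of the principal symbol. When this class is nonzero, we prove a no-go theorem of Nielsen--Ninomiya type for variable coefficients and irregular meshes. For Weyl operators, a fixed fraction of the computed eigenvalues is spurious. When the class vanishes, we construct on every quasi-uniform mesh a conforming Galerkin space with a local basis whose resolvent converges in norm at the optimal rate, whatever the lower-order terms. We then treat interfaces between two-dimensional topological insulators, where the obstruction is absent. The discrete edge current equals the continuous one exactly once the mesh is fine enough, and its approximation on a finite box converges exponentially. By contrast, componentwise finite elements give zero current for a Dirac domain wall on every mesh.
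\end{abstract}

\section{Introduction}

Elliptic systems of partial differential equations are standard models of topological insulators and superconductors, and of their analogues for classical waves \cite{Bal22,QB}. Their most robust predictions, such as the current along an interface between two phases, are integers. To compute them one replaces the differential operator by a matrix. This step may create modes with no counterpart in the original problem, a phenomenon called fermion doubling in physics and spectral pollution in numerical analysis. This paper has two aims: (i) to characterize the elliptic Hamiltonians that admit a local discretization without such modes; and (ii) to show that these discretizations reproduce interface currents exactly.

\medskip
The setting is as follows. Let $H$ be a self-adjoint elliptic differential operator of order $m$, not necessarily semibounded. A \emph{local scheme} replaces $H$ by a Hermitian stiffness matrix and a well-conditioned mass matrix, both coupling only unknowns at distance $O(h)$. We measure its error $\eps_h$ by the operator norm of the difference of resolvents. On a closed manifold, $\eps_h\to0$ says that eigenvalues and eigenvectors converge and that no extra ones appear.

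The positive eigenspaces of the principal symbol of $H$ form a vector bundle over the cosphere bundle, which defines a $K$-theory class $\fc(H)$. Our main result is the dichotomy
\begin{equation}\label{eq:dich}
\begin{aligned}
\fc(H)\neq0&\ \Longrightarrow\ \eps_h\ge ch^{m-1}&&\text{for every local scheme},\\
\fc(H)=0&\ \Longrightarrow\ \eps_h\le Ch^{m}&&\text{for a Galerkin scheme on any quasi-uniform mesh}.
\end{aligned}
\end{equation}
For first-order operators, the first line says that no local scheme converges. The rate in the second line is optimal.

\medskip
The first line extends the theorem of Nielsen and Ninomiya \cite{NN,Friedan}, whose proof is a degree argument on the Brillouin zone and requires translation invariance. Whether irregular lattices escape it has been debated since the introduction of random lattices \cite{CFL,GK}. We show that they do not, as long as the scheme obeys the usual uniform bounds, and we bound the number of doublers from below. The underlying principle, that an operator with a large gap and small commutators carries no index, is familiar from \cite{VW,CH}. Our comparison of the continuous and discrete operators through a $2\times2$ block operator is close to a device of \cite{AFFMOY}.

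The second line was known for particular operators. Wilson's term restores norm resolvent convergence for Dirac operators on cubic grids \cite{CGJ}, and finite element exterior calculus handles Hodge--Dirac operators \cite{AFW,LeSt,Chr}. For Galerkin approximations of the Dirac operator, Lewin and S\'er\'e \cite{LS} showed that a basis adapted to the nonlocal free spectral projectors prevents pollution, while the usual local balance conditions do not do so for general potentials. We are not aware of an earlier general existence theorem for local pollution-free bases. Our construction deforms the symbol at the scale of the mesh, as Wilson's term does, and then realizes the deformation exactly by adding oscillating bubbles to the basis functions. That bubbles can reproduce a stabilization term is an idea from \cite{BBF}. Mixing high-energy states of both signs is the mechanism that causes pollution in \cite{LS}, and here it is used to remove it.

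\medskip
The second contribution concerns the interface current
\begin{equation}\label{eq:sigma}
\sigma_I(H)=\Tr\, i[H,P]\varphi'(H)
\end{equation}
of a Hamiltonian on $\Rm^2$, where $P(x)$ and $\varphi(E)$ are switch functions and $\varphi'$ is supported in the bulk gap. Quinn and Bal \cite{QB} proved that $2\pi\sigma_I$ equals a bulk-difference invariant. They also proved that a spatially filtered current of the periodized \emph{differential} operator converges to $\sigma_I$ faster than any power of the box size, under anticommutation conditions on the leading coefficients. The passage to matrices was tested there with a Fourier method but not analyzed. We prove a fully discrete result, with an exponential rate, with any boundary condition, with bulks that may be disordered, and without those algebraic conditions. A different route to such invariants is the spectral localizer \cite{LSB}, recently extended to unbounded Hamiltonians and suitable discretizations of them \cite{SB}.

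We do not treat manifolds with boundary, mobility gaps, or schemes that are non-Hermitian or interacting. Under a chiral symmetry constraint we prove only the no-go direction. The construction is an existence proof, and we make no claim about the size of its constants.

\medskip
Section \ref{sec:main} states the results behind \eqref{eq:dich} and gives examples. Section \ref{sec:interface} states the results on interface currents. The no-go theorems are proved in section \ref{sec:pfnogo}, the Galerkin spaces are built in section \ref{sec:pfgal}, and the interface results are proved in section \ref{sec:pfint}. The appendix collects the standard material that we use.

\section{Main results on local discretizations}\label{sec:main}

\subsection{Elliptic Hamiltonians and their symbol class}

Let $X$ be a closed connected Riemannian manifold of dimension $d$, or $X=\Rm^d$. Let $\mE$ be a Hermitian vector bundle over $X$. We write $\mH^s$ for the Sobolev spaces of sections, $\|\cdot\|_s$ for their norms, and $\|\cdot\|=\|\cdot\|_0$.
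\\[2mm]
{\bf (H0)} $H$ is a symmetric elliptic differential operator of order $m\ge1$ on $\mE$ with smooth coefficients. If $X=\Rm^d$, then $\mE$ is trivial, the coefficients are bounded with all their derivatives, and the ellipticity is uniform.
\\[2mm]
Then $H$ is self-adjoint on $\mH^m$. Its principal symbol $\sigma(x,\xi)$ is Hermitian and invertible for $\xi\ne0$. The positive eigenspaces form a bundle $\mE_+$ over the cosphere bundle $\pi:S^*X\to X$. For closed $X$, consider the exact sequence
\[
K^0(X)\xrightarrow{\ \pi^*\ }K^0(S^*X)\xrightarrow{\ \delta\ }K^1(T^*X)
\]
and set $\fc(H)=\delta[\mE_+]$, as in \cite{APS}. Thus $\fc(H)=0$ if and only if
\begin{equation}\label{eq:triv}
\mE_+\oplus\Cm^k\cong\pi^*\mF\qquad\text{for some $k$ and some bundle $\mF$ over $X$.}
\end{equation}
For $X=\Rm^d$, we write $\fc(H)=0$ when \eqref{eq:triv} holds with $\mF$ trivial and with a unitary isomorphism whose derivatives are all bounded.

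When $d$ is odd, let $\nu(H)$ be the integral of the Chern character of $\mE_+$ over one cotangent sphere. For $d=3$ this is a first Chern number, and for $d=1$ it is a difference of ranks. Clearly $\nu(H)\ne0$ implies $\fc(H)\ne0$.

\subsection{Local schemes}

Let $h$ range over a set of positive numbers accumulating at $0$. A \emph{local scheme} consists, for each $h$, of nodes $x_j\in X$ (repetitions allowed), sections $\phi_j\in L^2(X;\mE\oplus\mE')$, and a Hermitian matrix $\sK$. The bundle $\mE'$ may be zero and accounts for auxiliary unknowns. With $C_0$ independent of $h$, we require:
\begin{enumerate}
\item[(S1)] $\phi_j$ is supported within distance $C_0h$ of $x_j$, and the Gram matrix $\sM$ of the $\phi_j$ satisfies $C_0^{-1}\le\sM\le C_0$;
\item[(S2)] $\sK_{jk}=0$ when $\dist(x_j,x_k)>C_0h$, and $\|\sK\|\le C_0h^{-m}$.
\end{enumerate}
If $X$ is closed, the index set is finite and nothing else is assumed about the nodes. If $X=\Rm^d$, a ball of radius $h$ contains at most $C_0$ nodes. The scheme is \emph{Galerkin} if $\mE'=0$, $\phi_j\in\mH^m$ and $\sK_{jk}=(H\phi_k,\phi_j)$. Finite differences fit the definition with normalized indicator functions of cells as the $\phi_j$.

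Let $\iota:\ell^2\to L^2$ send the $j$th unit vector to $\phi_j$, and define
\[
J=\iota\,\sM^{-1/2},\qquad H_h=\sM^{-1/2}\sK\,\sM^{-1/2},\qquad
\eps_h=\big\|J(H_h-i)^{-1}J^*-(H-i)^{-1}\big\|.
\]
The map $J$ is an isometry, and the spectrum of $H_h$ is that of the problem $\sK u=\lambda\sM u$. For $f\in C_0(\Rm)$, the operator $f(H)$ is extended by zero on $L^2(X;\mE')$. The scheme is \emph{consistent} if $Jf(H_h)J^*\psi\to f(H)\psi$ for all $f\in C_0(\Rm)$ and $\psi\in L^2(X;\mE)$. This is strong resolvent convergence, and it does not exclude spurious modes. For closed $X$, we denote by $N(\lambda)$ and $N_h(\lambda)$ the numbers of eigenvalues of $H$ and $H_h$ in $[-\lambda,\lambda]$. We call $\lambda>0$ \emph{regular} if $\pm\lambda$ are not eigenvalues of $H$.

\subsection{The no-go theorem}

\begin{theorem}\label{thm:nogo}
Let $X$ be closed, let $H$ satisfy {\bf (H0)}, and suppose $\fc(H)\ne0$. Then every local scheme satisfies
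\begin{equation}\label{eq:nogo}
\liminf_{h\to0}h^{1-m}\eps_h>0.
\end{equation}
Suppose in addition that $m=1$ and that the scheme is consistent. Then:
\begin{enumerate}
\item There is a regular $\lambda$ such that $N_h(\lambda)>N(\lambda)$ for all small $h$.
\item If $d$ is odd and $\nu(H)\neq0$, there are $c,\lambda_0>0$, depending only on $H$ and $C_0$, such that
\[
\liminf_{h\to0}\big(N_h(\lambda)-N(\lambda)\big)\ge c\lambda^d\qquad\text{for all regular }\lambda\ge\lambda_0.
\]
\end{enumerate}
\end{theorem}

By Weyl's law, $N(\lambda)$ is itself of order $\lambda^d$. In the last case the spurious eigenvalues therefore make up a fixed fraction of every large window.

A chiral symmetry produces further obstructions. Suppose that $\mE=\mE^0\oplus\mE^1$ and that $H$ exchanges the summands, with block $D$ from $\mE^0$ to $\mE^1$. Call a scheme \emph{chiral} if its indices split into two classes such that the $\mE$-component of $\phi_j$ lies in the corresponding summand, $\sM$ preserves the classes, and $\sK$ exchanges them.

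\begin{proposition}\label{prop:chiral}
Let $X$ be closed. If a chiral local scheme satisfies $\liminf h^{1-m}\eps_h=0$, then
$\Ind(D\otimes\mathcal V)=\rank(\mathcal V)\Ind D$ for every complex vector bundle $\mathcal V$ over $X$.
\end{proposition}

\subsection{Galerkin spaces without pollution}

A \emph{quasi-uniform mesh} of size $h$ is a set of points at mutual distances at least $c_0h$ that comes within distance $h$ of every point of $X$. The constant $c_0>0$ is fixed. We denote by $V_h$ the closed span of the $\phi_j$ and by $\Pi_h$ the orthogonal projector onto $V_h$.

\begin{theorem}\label{thm:gal}
Let $H$ satisfy {\bf (H0)} with $\fc(H)=0$, and fix an integer $r\ge m$. On every quasi-uniform mesh of sufficiently small size $h$ there is a Galerkin local scheme, with a bounded number of smooth basis functions per node, such that
\begin{align}
\|u\|_m&\le C\big(\|\Pi_hHu\|+\|u\|\big),&&u\in V_h,\label{eq:stab}\\
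\|w-\Pi_hw\|&\le Ch^t\|w\|_t,&&w\in\mH^t,\quad t=0,\dots,r.\label{eq:approx}
\end{align}
Consequently $\eps_h\le Ch^m$. The same estimates hold, with the same space $V_h$, for $H+W$ whenever $W$ is symmetric and bounded from $\mH^{m-1}$ to $L^2$. The constant $C$ then depends on $W$.
\end{theorem}

In particular, one basis serves for all bounded potentials. On a closed manifold, Weyl's law shows that no space of dimension $O(h^{-d})$ achieves $\eps_h=o(h^m)$. The two theorems combine into the following characterization.

\begin{corollary}
For $H$ satisfying {\bf (H0)} on a closed manifold, the following are equivalent:
\begin{enumerate}
\item $\fc(H)=0$.
\item Some local scheme satisfies $\eps_h=o(h^{m-1})$ along some sequence $h\to0$.
\item Every family of quasi-uniform meshes carries a Galerkin local scheme with $\eps_h=O(h^m)$.
\end{enumerate}
\end{corollary}

\subsection{Examples of application}

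\noindent{\bf Constant leading coefficients.} On a flat torus, $\mE_+$ is then pulled back from $S^{d-1}$. The reduced $K$-theory of this sphere is zero for even $d$, and it is $\mathbb Z$, detected by $\nu$, for odd $d$. Theorem \ref{thm:gal} thus applies to every such operator in even dimension, and to the $4\times4$ Dirac operator in dimension three. The same holds on $\Rm^d$. Theorem \ref{thm:nogo} applies to $-i\partial_x$ on the circle and to the Weyl operator on the three-torus, for which $|\nu|=1$.

\medskip
\noindent{\bf The curl operator.} On a closed oriented three-manifold, let
$H(u,f)=(\operatorname{curl}u+\nabla f,-\operatorname{div}u)$.
The bundle $\mE_+$ contains the helicity line bundle with a trivial complement on each sphere, so $|\nu|=2$. Every consistent local scheme for this operator has a positive fraction of spurious eigenvalues.

\medskip
\noindent{\bf Elliptic complexes.} The de Rham complex satisfies the identity of Proposition \ref{prop:chiral}, in agreement with the success of Whitney forms \cite{AFW,LeSt}. The Dolbeault complex of a closed complex manifold violates it, as one sees by choosing $\mathcal V$ whose Chern character is its rank plus a nonzero top-degree class. Hence no local scheme that respects the parity of forms converges for $\bar\partial+\bar\partial^*$.

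\medskip
\noindent{\bf Schemes outside the theorem.} The known ways of removing the doubler of $-i\partial_x$ each give up a hypothesis. Fourier methods are not local. Upwind methods are not Hermitian. Stacey's scheme \cite{Stacey} has a mass matrix that degenerates at the edge of the Brillouin zone.

\section{Discrete approximations of interface currents}\label{sec:interface}

Let now $X=\Rm^2$, with coordinates $(x,y)$ and dual variables $(\xi,\zeta)$.
\\[2mm]
{\bf (H1)} $H$ satisfies {\bf (H0)}, and its leading coefficients are constant on each of the half-planes $\pm y>y_0$. For all $\Phi\in C_c^\infty(E_1,E_2)$, the Weyl symbol of $\Phi(H)$ and all its derivatives decay faster than any power of $|(y,\xi,\zeta)|$, uniformly in $x$.
\\[2mm]
The second condition is the general hypothesis of \cite{QB}. It holds when $H$ agrees on $\pm y>y_0$ with operators $H_\pm$ that satisfy {\bf (H0)} and have no spectrum in $(E_1,E_2)$. This is \cite[Proposition 5.1]{QB} for constant bulks, and its proof uses only that $\Phi(H_\pm)=0$. The lower-order coefficients may therefore be disordered in the whole plane.

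Fix $E_0$ and $g>0$ with $(E_0-4g,E_0+4g)\subset(E_1,E_2)$, and set $I=(E_0-g,E_0+g)$. Let $P(x)$ and $\varphi(E)$ be smooth functions that pass from $0$ to $1$, with $P'$ compactly supported and $\varphi'\in C_c^\infty(I)$. The current \eqref{eq:sigma} is well defined and independent of these choices \cite[Lemma 2.1 and Theorem 2.2]{QB}. Functions of position act on $\ell^2$ through their values at the nodes, so the same formula defines $\sigma_I(H_h)$.

To pass to a finite box, let $\sM_L$ and $\sK_L$ be any finite Hermitian matrices that obey the norm bounds in (S1) and (S2), and whose rows at the nodes of $[-3L,3L]^2$ are those of $\sM$ and $\sK$. Truncation to a larger box and periodization are both of this type. Let $P_L$ be a diagonal matrix with entries in $[0,1]$ that agrees with $P$ at these nodes, and let $Q$ be the projector onto the nodes of $[-L,L]^2$. Following \cite{QB}, but with a Gaussian density of states, define the filtered current
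\[
\tilde\sigma_L=\Tr\,iQ[H_{h,L},P_L]\gamma_L(H_{h,L}),\qquad
H_{h,L}=\sM_L^{-1/2}\sK_L\sM_L^{-1/2},\qquad
\gamma_L(E)=\sqrt{L/\pi}\,e^{-L(E-E_0)^2}.
\]

\begin{theorem}\label{thm:int}
Let $H$ satisfy {\bf (H1)}. Then $\fc(H)=0$, so that the schemes of Theorem \ref{thm:gal} exist on every fine quasi-uniform mesh. For these schemes, and for any other local scheme with $\eps_h\to0$, there is $h_0>0$ such that the following holds for each $h\le h_0$:
\begin{enumerate}
\item $[H_h,P]\varphi'(H_h)$ is trace-class and $\sigma_I(H_h)=\sigma_I(H)$.
\item There are $C,c>0$ such that $|\tilde\sigma_L-\sigma_I(H)|\le Ce^{-cL}$ for all $L\ge1$.
\end{enumerate}
\end{theorem}

No limit $h\to0$ is needed. The integer $2\pi\sigma_I(H)$ is obtained by rounding a trace of finite matrices.

The choice of basis matters. Consider the Dirac operator
$H=-i\partial_x\sigma_1-i\partial_y\sigma_2+\mu(y)\sigma_3$,
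where $\mu$ is smooth and equals $\mu_\pm$ for $\pm y>y_0$, with $\mu_+\mu_-<0$. Take $E_0=0$ and $4g=\min|\mu_\pm|$. Then $|2\pi\sigma_I(H)|=1$ by \cite[Proposition 2.8]{QB}.

\begin{proposition}\label{prop:zero}
For this operator, every Galerkin local scheme whose basis functions each have a single nonzero spinor component satisfies $\sigma_I(H_h)=0$, for every $h$.
\end{proposition}

This covers Lagrange elements and splines of any degree, including different spaces for the two components.

\section{Proofs of the no-go results}\label{sec:pfnogo}

\subsection{Coupling the continuous and discrete operators}

Below, $a$ is a function on $X$ with values in $N\times N$ matrices. It acts on an additional tensor factor $\Cm^N$, which we omit from the notation.

\begin{lemma}\label{lem:loc}
For any local scheme,
$\|[H_h,a]\|\le Ch^{1-m}\Lip(a)$ and $\|aJ-Ja\|\le Ch\Lip(a)$.
\end{lemma}

\begin{proof}
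Partition $X$ into cells of diameter at most $h$, each lying within distance $2C_0h$ of a bounded number of others. Let $1_\alpha$ project onto the nodes of cell $\alpha$. The block $1_\alpha[\sK,a]1_\beta$ vanishes unless the two cells are that close. In that case $a$ differs from a constant by $O(h\Lip(a))$ on both cells, so the block has norm at most $Ch\Lip(a)\|\sK\|$. The Schur test over cells gives $\|[\sK,a]\|\le Ch^{1-m}\Lip(a)$. The same argument bounds $[\sM,a]$ and $a\iota-\iota a$ by $Ch\Lip(a)$. The Cauchy integral for $\sM^{-1/2}$ gives the same bound for $[\sM^{-1/2},a]$, and the lemma follows.
\end{proof}

For the rest of this section $X$ is closed. Fix a smooth odd nondecreasing function $\vartheta$ equal to $\pi/2$ on $[1,\infty)$, and set $\chi=\sin\vartheta$ and $\omega=\cos\vartheta$. For $\lambda\ge1$, write $f_\lambda=f(H/\lambda)$ and $f_{\lambda,h}=f(H_h/\lambda)$. On $L^2(X;\mE)\oplus\ell^2$, define the self-adjoint operator
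\begin{equation}\label{eq:F}
F=\begin{pmatrix}\chi_\lambda&\omega_\lambda J\\ J^*\omega_\lambda&-\chi_{\lambda,h}\end{pmatrix}.
\end{equation}
It has norm at most $2$ and differs from $\sgn(H)\oplus0$ by an operator of finite rank. Moreover,
\begin{equation}\label{eq:F2}
F^2-1=\begin{pmatrix}\omega_\lambda(JJ^*-1)\omega_\lambda&(\chi\omega)_\lambda J-\omega_\lambda J\chi_{\lambda,h}\\ \text{adjoint}&J^*\omega_\lambda^2J-\omega_{\lambda,h}^2\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:F}
\begin{enumerate}
\item For smooth $a$, we have $\|[F,a]\|\le\eta_a(\lambda)+C(h+\lambda^{-1}h^{1-m})\Lip(a)$. Here $\eta_a(\lambda)\to0$ as $\lambda\to\infty$, uniformly for $a$ bounded in $C^m$. If $m=1$, then $\eta_a(\lambda)\le C\lambda^{-1}\Lip(a)$.
\item If $\lambda\eps_h\to0$, then $\|Jf_{\lambda,h}J^*-f_\lambda\|\to0$ for all $f\in C_0(\Rm)$, and $\|F^2-1\|\to0$.
\end{enumerate}
\end{lemma}

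\begin{proof}
(1) Let $f\in\{\chi,\omega\}$. Since $f'\in C_c^\infty$, the Fourier representation of $f$ gives $\|[f(T),a]\|\le C\|[T,a]\|$ for self-adjoint $T$ with bounded commutator. Together with Lemma \ref{lem:loc}, this handles every term involving the scheme. It also handles $[f_\lambda,a]$ when $m=1$.

For general $m$, ellipticity and interpolation give $\|[H,a](H\pm is)^{-1}\|\le Cs^{-1/m}$ for $s\ge1$. Hence
\[
\big\|[(H/\lambda\pm i\tau)^{-1},a]\big\|\le C\lambda^{-1/m}\tau^{-1-1/m},\qquad\tau\ge1.
\]
By density, $[f_\lambda,a]\to0$ for every $f\in C_0(\Rm)$. The same holds for
\[
\frac{t}{\sqrt{1+t^2}}=\frac1\pi\int_0^\infty\Big(\frac1{t+i\sqrt{1+s^2}}+\frac1{t-i\sqrt{1+s^2}}\Big)ds,
\]
and $\chi$ differs from this function by an element of $C_0(\Rm)$.

(2) Let $R(z)=(H-z)^{-1}$ and $R_h(z)=J(H_h-z)^{-1}J^*$. The resolvent identity gives
\[
R_h(z)-R(z)=\big(1+(z-i)R_h(z)\big)\big(R_h(i)-R(i)\big)\big(1+(z-i)R(z)\big).
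\]
Thus $\lambda\|R_h(i\lambda)-R(i\lambda)\|\le4\lambda\eps_h$, and the first claim follows from the Stone--Weierstrass theorem. It implies that $(1-JJ^*)f_\lambda\to0$ and $f_\lambda J-Jf_{\lambda,h}\to0$ for $f\in C_0(\Rm)$. Applying this to $\omega$, $\omega^2$ and $\chi\omega$ shows that each block of \eqref{eq:F2} tends to zero.
\end{proof}

\begin{lemma}\label{lem:toep}
There is an absolute constant $\delta_0>0$ with the following property. If $u:X\to U(N)$ is smooth and
\begin{equation}\label{eq:small}
\|(F^2-1)(u-1)\|+\|[F,u]\|\le\delta_0,
\end{equation}
then $T_u=1+\frac12(1+F)(u-1)$ is invertible.
\end{lemma}

\begin{proof}
With $p=\frac12(1+F)$, we compute
\[
T_uT_{u^*}-1=(p^2-p)(u-1)(u^*-1)+p[u,p](u^*-1),\qquad p^2-p=\tfrac14(F^2-1).
\]
The right-hand side is $O(\delta_0)$. The same is true with $u$ and $u^*$ exchanged.
\end{proof}

Note that $T_u$ is a finite-rank perturbation of $\big(1+P_+(u-1)\big)\oplus1$, where $P_+=1_{(0,\infty)}(H)$. The two operators have the same index, and this remains true for families.

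\subsection{Proofs of Theorem \ref{thm:nogo} and Proposition \ref{prop:chiral}}

\begin{proof}[Proof of \eqref{eq:nogo}]
Suppose that $h^{1-m}\eps_h\to0$ along a sequence, and choose $\lambda=(h^{m-1}\eps_h)^{-1/2}$. Then $\lambda\eps_h\to0$ and $\lambda h^{m-1}\to\infty$. Let $Y$ be a finite complex and let $y\mapsto u_y\in C^\infty(X;U(N))$ be continuous on $Y$. By Lemma \ref{lem:F}, the bound \eqref{eq:small} holds for all $u_y$ at once when $h$ is small. The family $T_{u_y}$ is then invertible, so the family $1+P_+(u_y-1)$ has index zero in $K^0(Y)$. Proposition \ref{prop:index}(a) gives $\fc(H)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nogo}, parts 1 and 2]
Fix a regular $\lambda\ge1$ and let $h\to0$. Set $\Pi=1_{[-\lambda,\lambda]}(H)$ and $\Pi'=1_{[-\lambda,\lambda]}(H_h)$. If $\psi$ is a normalized eigenvector of $H$, consistency shows that $\|J^*\psi\|\to1$ and that the spectral measure of $J^*\psi$ concentrates at the eigenvalue. Since $\Pi$ has finite rank, we obtain in norm
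\begin{equation}\label{eq:cons}
(1-JJ^*)\Pi\to0,\qquad(1-\Pi')J^*\Pi\to0,\qquad f(H_h)J^*\Pi-J^*f(H)\Pi\to0
\end{equation}
for bounded continuous $f$. Let $Z$ be the projector onto the orthogonal complement of the range of $\Pi'J^*\Pi$ inside the range of $\Pi'$. For small $h$,
\begin{equation}\label{eq:Z}
\rank Z=N_h(\lambda)-N(\lambda),\qquad\Pi'=J^*\Pi J+Z+o(1).
\end{equation}

If $Z=0$ along a sequence, then \eqref{eq:cons} and \eqref{eq:Z} give $\eps_h\le2/\lambda+o(1)$ along it. By \eqref{eq:nogo}, this is impossible for large $\lambda$. This proves part 1.

For part 2, we have $\omega_\lambda=\omega_\lambda\Pi$ and $\omega_{\lambda,h}=\omega_{\lambda,h}\Pi'$. Inserting \eqref{eq:cons} and \eqref{eq:Z} in \eqref{eq:F2} gives
\[
F^2-1=0\oplus(-\omega_{\lambda,h}^2Z)+o(1).
\]
Fix a smooth map $\Rm^d\to U(N)$ that equals $1$ outside the unit ball and generates $K^1(\Rm^d)$. Transplant it by normal coordinates to a ball $\mathcal B\subset X$ of radius $A/\lambda$, and call the result $u$. Then $\Lip(u)\le C\lambda/A$, so Lemma \ref{lem:F} gives $\|[F,u]\|\le C/A+o(1)$. We fix $A$ with $C/A\le\delta_0/4$, and then $\lambda_0$ so that $A/\lambda_0$ is small compared with the injectivity radius. If $1_{\mathcal B}$ projects onto the nodes in $\mathcal B$, then
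\[
\|(F^2-1)(u-1)\|\le2\|Z1_{\mathcal B}\|+o(1).
\]
By Proposition \ref{prop:index}(b), $T_u$ has index $\pm\nu(H)\ne0$. So \eqref{eq:small} fails, and $\|Z1_{\mathcal B}\|\ge\delta_0/4$ for small $h$. There are at least $c\lambda^d$ disjoint such balls. Therefore
\[
\rank Z=\Tr Z\ge\sum_{\mathcal B}\|Z1_{\mathcal B}\|^2\ge c\lambda^d\delta_0^2/16.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:chiral}]
Choose $\lambda$ as in the proof of \eqref{eq:nogo}. Let $p$ be a smooth projector-valued function with range $\mathcal V$, and let $n_0,n_1$ be the numbers of indices in the two classes. Give $\ell^2$ the opposite of its grading, so that $F$ is odd. By Lemma \ref{lem:F}, $(pFp)^2-p\to0$, so $pFp$ is invertible on the range of $p$ for small $h$. Its even-to-odd block thus has index zero. That block is a finite-rank perturbation of the corresponding block of $p\sgn(H)p\oplus0$, whose index is
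$\Ind(D\otimes\mathcal V)+\rank(\mathcal V)(n_1-n_0)$.
The case $p=1$ shows that $n_0-n_1=\Ind D$.
\end{proof}

\section{Construction of the Galerkin spaces}\label{sec:pfgal}

This section proves Theorem \ref{thm:gal}. We may take $r$ even. We start from the partition of unity space $V^0$ of the appendix and its interpolation projector $\mI$, which satisfy \eqref{eq:F1} and \eqref{eq:F2a}.

The rank of $\mE_+$ is constant by \eqref{eq:triv}. Suppose first that $\sigma$ is definite, say positive. Then $H+C$ is coercive for large $C$, and we take $V_h=V^0$. Given $u\in V^0$, set $f=\Pi_h(H+C)u$ and $w=(H+C)^{-1}f$. The classical Aubin--Nitsche estimate gives $\|u-w\|\le Ch^m\|f\|$. Hence $\|u\|_m\le\|\mI w\|_m+Ch^{-m}\|u-\mI w\|\le C\|f\|$. This is \eqref{eq:stab}, and \eqref{eq:approx} follows from \eqref{eq:F1}. Until the last paragraph of the section, we assume that $\sigma(x,\xi)$ has eigenvalues of both signs at every point of $S^*X$.

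\subsection{A stabilized form}

With $k$ and $\mF$ as in \eqref{eq:triv}, let $\mathcal G=\mE\oplus\Cm^k\oplus\mF$. We write sections as $v=(v_0,v')$, where $v_0$ is the $\mE$-component. Let $\Sigma_0=1\oplus(-1)$ on $\Cm^k\oplus\mF$, and let $\Sigma=(-1)\oplus(-1)\oplus1$ on $\mathcal G$.

\begin{lemma}\label{lem:symbol}
There is a smooth Hermitian symbol $a(x,\xi)$ on $\mathcal G$, invertible for $\xi\ne0$, that equals $\sigma\oplus\Sigma_0$ for $|\xi|\le1$ and $\Sigma$ for $|\xi|\ge2$.
\end{lemma}

\begin{proof}
As $|\xi|$ goes from $1$ to $3/2$, interpolate linearly between $\sigma\oplus\Sigma_0$ and its sign. The positive bundle of the latter is $\mE_+\oplus\Cm^k$, which is orthogonal to the summand $\mF$. Let $\upsilon$ be the partial isometry from the first bundle onto the second given by \eqref{eq:triv}. As $|\xi|$ goes from $3/2$ to $2$, conjugate by $e^{\theta(\upsilon-\upsilon^*)}$, with $\theta$ going from $0$ to $\pi/2$. The result is $\Sigma$. Both deformations can be taken stationary near their endpoints.
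\end{proof}

This is the only place where $\fc(H)=0$ is used, apart from the constancy of the rank. From now on $V^0$ is the direct sum of the partition of unity spaces of the three summands of $\mathcal G$, and $\Pi^0$ is the orthogonal projector onto it. Note that $\Sigma V^0=V^0$.

Set $\hbar=\Lambda h$, where $\Lambda\ge1$ is a large constant to be chosen. Let $\Delta\ge0$ be a connection Laplacian that preserves the three summands. Define
\[
\mN v=\big((\hbar^2\Delta)^{r/2}v_0,\,v'\big),\qquad n(\xi)=|\xi|^r\oplus1,\qquad
b=n^{-1}\big(a-\sigma\oplus0\big)n^{-1}.
\]
The symbol $b$ equals $0\oplus\Sigma_0$ for $|\xi|\le1$. It is therefore smooth and of order $0$. Its $\mE$-block has order $m-2r$, and its blocks between $\mE$ and the other summands have compact support in $\xi$. Let $B$ be $0\oplus\Sigma_0$ plus a self-adjoint blockwise semiclassical quantization of $b-0\oplus\Sigma_0$. Then
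\[
A=\hbar^mH\oplus0+\mN B\mN
\]
belongs to $\Psi_\hbar^m$ and has principal symbol $a$. Let $B_R$ be the self-adjoint operator obtained from $B$ by setting its kernel to zero at distances larger than $R\hbar$. By \eqref{eq:kernel} and the Schur test, $\|B-B_R\|\to0$ as $R\to\infty$, uniformly in $\hbar$. We define the local Hermitian form
\[
q(v,w)=(Hv_0,w_0)+\hbar^{-m}(B_R\mN v,\mN w).
\]

\begin{lemma}\label{lem:stab}
There are $\Lambda$ and $R$ such that, for all small $h$ and all $v\in V^0$,
\begin{equation}\label{eq:qstab}
\|v_0\|_m+h^{-m}\|v'\|\le C\Big(\sup_{0\ne w\in V^0}\frac{|q(v,w)|}{\|w\|}+\|v\|\Big).
\end{equation}
\end{lemma}

\begin{proof}
In this proof $C$ is independent of $\Lambda$, while $C_\Lambda$ may depend on it. Set
\[
\tn v=\hbar^m\|v_0\|_m+\|v'\|,\qquad e=C_\Lambda\big(\hbar\tn v+\hbar^m\|v\|\big),
\]
where the constant in $e$ may change from line to line. By \eqref{eq:F2a},
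\begin{equation}\label{eq:inv}
\hbar^s\|v\|_s\le C_{\Lambda,s}\tn v\quad(s\ge m),\qquad
\|\mN v\|\le C_\Lambda\tn v\le C_\Lambda\|v\|.
\end{equation}
Suppose that $G\in\hbar\Psi_\hbar^l$ has wavefront set away from the zero section. Up to $O(\hbar^\infty)$, we may insert on its right a cutoff function of $\hbar^2\Delta$ that vanishes near $0$. So $\|Gv\|\le C\hbar\cdot\hbar^s\|v\|_s$ for $s\ge\max(l,m)$, and \eqref{eq:inv} gives
\begin{equation}\label{eq:rem}
\|Gv\|\le e.
\end{equation}

Let $\Psi=\psi(\hbar^2\Delta)$, with $\psi\in C_c^\infty([0,1))$ equal to $1$ near $0$ and $0\le\psi\le1$. Define
\[
n_0(v)=\hbar^m\|\Psi v_0\|_m+\|(1-\Psi)v_0\|+\|v'\|.
\]
Writing $v_0=\mI\Psi v_0+\mI(1-\Psi)v_0$ and using \eqref{eq:F2a}, we get
\begin{equation}\label{eq:n0}
\tn v\le C\Lambda^m n_0(v).
\end{equation}

\emph{Step 1: $n_0(v)\le C\|Av\|+e$.} Since $b=0\oplus\Sigma_0$ for $|\xi|\le1$, we have $\Psi A=\Psi(\hbar^mH\oplus\Sigma_0)+O(\hbar^\infty)$. The operator $\Psi$ commutes with $\Sigma_0$, and \eqref{eq:rem} applies to $[\Psi,\hbar^mH]$. The ellipticity of $H$ then gives
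\[
\hbar^m\|\Psi v_0\|_m+\|\Psi v'\|\le C\|Av\|+e.
\]
Next, $G_1=\Op_\hbar\big((1-\psi(|\xi|^2))a^{-1}\big)$ is uniformly bounded, and \eqref{eq:rem} applies to $G_1A-(1-\Psi)$. Hence $\|(1-\Psi)v\|\le C\|Av\|+e$. Adding the two bounds proves the claim.

\emph{Step 2: $\|Av\|\le2\|\Pi^0Av\|+e$ for large $\Lambda$.} Let $\Psi_1=\psi_1(\hbar^2\Delta)$, with $\psi_1$ compactly supported and equal to $1$ on $[0,5]$. The operator $(1-\Psi_1)(A-\Sigma)$ has zero principal symbol, so \eqref{eq:rem} applies to it. Since $\Sigma v\in V^0$, the approximation property \eqref{eq:F1} gives
\[
\|(1-\Pi^0)Av\|\le\|(1-\Pi^0)\Psi_1(A-\Sigma)v\|+e\le C\Lambda^{-m}\hbar^m\|\Psi_1(A-\Sigma)v\|_m+e.
\]
We have $\hbar^m\|\Psi_1f\|_m\le C\|f\|$ for every $f$. Splitting $v_0=\Psi v_0+(1-\Psi)v_0$ also gives $\hbar^m\|\Psi_1\Sigma v\|_m\le Cn_0(v)$. With Step 1, we obtain
$\|(1-\Pi^0)Av\|\le C\Lambda^{-m}\|Av\|+e$.
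We now fix $\Lambda$ with $C\Lambda^{-m}\le1/2$.

\emph{Step 3.} Combine \eqref{eq:n0} with Steps 1 and 2. For small $h$, the term $\hbar\tn v$ in $e$ is absorbed, and
\[
\tn v\le C_\Lambda\big(\|\Pi^0Av\|+\hbar^m\|v\|\big).
\]
For $w\in V^0$, \eqref{eq:inv} gives $|(Av,w)-\hbar^mq(v,w)|\le C_\Lambda\|B-B_R\|\,\tn v\,\|w\|$. This term is absorbed as well once $R$ is large. Dividing by $\hbar^m$ yields \eqref{eq:qstab}.
\end{proof}

\subsection{Realization by bubbles}

The constants $\Lambda$ and $R$ are now fixed. We show that $q$ is exactly the form of $H$ on a suitable space of sections of $\mE$.

Let $\Omega_j$ be the Voronoi cell of the mesh point $x_j$, and let $\Omega_j^*$ be its $R\hbar$-neighborhood. For $v,w\in V^0$, set
\[
|v|_j=\|\mN v\|_{L^2(\Omega_j^*)},\qquad
s_j(v,w)=\frac{\hbar^{-m}}2\Big((1_{\Omega_j}B_R\mN v,\mN w)+(\mN v,1_{\Omega_j}B_R\mN w)\Big).
\]
The forms $s_j$ are Hermitian, and
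\begin{equation}\label{eq:sj}
\sum_js_j(v,w)=q(v,w)-(Hv_0,w_0),\qquad|s_j(v,w)|\le C_1h^{-m}|v|_j|w|_j.
\end{equation}
Since the $\Omega_j^*$ cover $X$ with bounded overlap,
\begin{equation}\label{eq:overlap}
\|\mN v\|^2\le\sum_j|v|_j^2\le C\|\mN v\|^2.
\end{equation}
The quotient $Z_j$ of $V^0$ by the null space of $|\cdot|_j$ is a Hilbert space of dimension at most some $n_1$, independent of $j$ and $h$. Let $D_j$ be the disjoint balls of radius $c_0h/4$ around the mesh points.

\begin{lemma}\label{lem:bubble}
For small $h$ there are linear maps $\beta_j:Z_j\to C_c^\infty(D_j;\mE)$ such that, for all $v,w\in V^0$,
\[
\|\beta_jv\|=|v|_j,\qquad\|\beta_jv\|_m\le Ch^{-m}|v|_j,\qquad(H\beta_jv,\beta_jw)=s_j(v,w),
\]
and $\beta_jv$ is orthogonal to $w_0$ and to $Hw_0$.
\end{lemma}

\begin{proof}
The restrictions to $D_j$ of the sections $w_0$ and $Hw_0$ span a space of dimension at most some $n_2$. Put $n=n_1+n_2$ and choose $2n$ disjoint balls in $D_j$ of radius comparable to $h$. In each of them, in local coordinates and a local frame, take a wave packet
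\[
\beta(x)=\theta\big((x-x_*)/h\big)\,e^{i\tau x^1/h}\,\mathsf e .
\]
Here $\theta$ is a fixed bump function, $x_*$ is the center of the ball, and $\mathsf e$ is a unit eigenvector of $\sigma(x_j,dx^1)$. Its eigenvalue $\kappa$ is chosen positive for $n$ of the balls and negative for the others. By ellipticity, $|\kappa|\ge c$. We have
\[
(H\beta,\beta)=h^{-m}\big(\kappa\tau^m+O(\tau^{m-1})+O_\tau(h)\big)\|\beta\|^2,\qquad\|\beta\|_m\le C_\tau h^{-m}\|\beta\|.
\]
Fix $\tau$ large and then take $h$ small. We obtain two $n$-dimensional spaces with disjoint supports, on which $\pm(H\beta,\beta)\ge C_1h^{-m}\|\beta\|^2$ and $\|\beta\|_m\le Ch^{-m}\|\beta\|$.

The orthogonality conditions leave subspaces of dimension at least $n_1$. In them, choose orthonormal vectors $\beta_l^\pm$, $l\le n_1$, that diagonalize the form of $H$, with values $\kappa_l^+\ge C_1h^{-m}$ and $\kappa_l^-\le-C_1h^{-m}$. Choose also an orthonormal basis of $Z_j$ that diagonalizes $s_j$. By \eqref{eq:sj}, the $l$th eigenvalue of $s_j$ lies between $\kappa_l^-$ and $\kappa_l^+$, so it equals $\kappa_l^+\cos^2t_l+\kappa_l^-\sin^2t_l$ for some $t_l$. Let $\beta_j$ send the $l$th basis vector to $\beta_l^+\cos t_l+\beta_l^-\sin t_l$.
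\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gal}]
Define $Tv=v_0+\sum_j\beta_jv$ and $V_h=TV^0$. The bubbles attached to different points have disjoint supports. Lemma \ref{lem:bubble} and \eqref{eq:sj} therefore give
\[
(HTv,Tw)=q(v,w),\qquad\|Tv\|^2=\|v_0\|^2+\sum_j|v|_j^2.
\]
With \eqref{eq:inv} and \eqref{eq:overlap}, it follows that
\[
\|v\|\le\|Tv\|\le C\|v\|,\qquad\|Tv\|_m\le C\big(\|v_0\|_m+h^{-m}\|v'\|\big)\le Ch^{-m}\|v\|.
\]
The map $T$ enlarges supports by $O(h)$. The images of the basis functions of $V^0$ thus form a Galerkin local scheme. The bounds just obtained turn \eqref{eq:qstab} into \eqref{eq:stab}. For \eqref{eq:approx}, we use \eqref{eq:F1} and \eqref{eq:F2a}:
\[
\|w-T(\mI w,0)\|\le\|w-\mI w\|+Ch^r\|\mI w\|_r\le Ch^t\|w\|_t.
\]

It remains to deduce the resolvent estimate, for definite and indefinite symbols alike. Let $f,f_1\in L^2$, let $u=J(H_h-i)^{-1}J^*f$, and let $w=(H+i)^{-1}f_1$. By \eqref{eq:stab}, $\|u\|_m\le C\|f\|$. Since $(H-i)u-f$ is orthogonal to $V_h$,
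\[
\big|(u-(H-i)^{-1}f,\,f_1)\big|=\big|((H-i)u-f,\,w-\Pi_hw)\big|\le Ch^m\|f\|\,\|f_1\|.
\]
Hence $\eps_h\le Ch^m$. Finally, $\|Wu\|\le\delta\|u\|_m+C_\delta\|u\|$ for every $\delta>0$. So $H+W$ is self-adjoint on $\mH^m$ and satisfies \eqref{eq:stab}, and the same argument applies to it.
\end{proof}

\section{Proofs of the results on interface currents}\label{sec:pfint}

\subsection{Confinement and the index formula}

We call a matrix \emph{exponentially local} if its entries decay exponentially, and uniformly, with the distance between the nodes. For fixed $h$, the matrices $\sM^{-1/2}$ and $H_h$ have this property, because $t^{-1/2}$ is approximated on $[C_0^{-1},C_0]$ by polynomials at an exponential rate in the degree. Fix $\Phi\in C_c^\infty(E_0-4g,E_0+4g)$ with $0\le\Phi\le1$ and $\Phi=1$ on $[E_0-3g,E_0+3g]$.

\begin{lemma}\label{lem:conf}
Let $T$ be Hermitian and exponentially local. Suppose that $\|(1-S)\Phi(T)\|\le1/3$, where $S$ is the projector onto the nodes of some strip $|y|\le y_1$. Then $\|e^{\eta|y|}1_I(T)\|<\infty$ for some $\eta>0$.
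\end{lemma}

\begin{proof}
Let $\Pi=1_{[E_0-3g,E_0+3g]}(T)$, so that $\|\Pi(1-S)\|\le1/3$. For a unit vector $v$, we have $1\le\|Sv\|+\frac13+\|(1-\Pi)v\|$. Hence $S+(1-\Pi)\ge2/9$, and
\[
\mathcal A:=(T-E_0)^2+9g^2S\ge9g^2(1-\Pi+S)\ge2g^2.
\]
Let $w=e^{\eta\min(|y|,n)}$. For small $\eta$, we have $\|w\mathcal Aw^{-1}-\mathcal A\|\le g^2/2$ for all $n$, and thus $\|w\mathcal A^{-1}w^{-1}\|\le2/(3g^2)$. The projector $\Pi_I=1_I(T)$ satisfies
\[
\Pi_I=\mathcal A^{-1}\Pi_I(T-E_0)^2\Pi_I+9g^2\mathcal A^{-1}S\Pi_I.
\]
Therefore $\|w\Pi_I\|\le\frac23\|w\Pi_I\|+6\|wS\|$. We conclude by letting $n\to\infty$.
\end{proof}

Let $\mathsf w=e^{2\pi i\varphi}-1\in C_c^\infty(I)$ and $P_0=1_{x>0}$. The next formula is standard \cite{KRS,Bal22}. We recall its derivation so as to cover both settings.

\begin{lemma}\label{lem:index}
Let $T$ be an operator satisfying {\bf (H1)} or a matrix as in Lemma \ref{lem:conf}. Then $\sigma_I(T)$ is well defined, and
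$2\pi\sigma_I(T)=\Ind\big(1+P_0\,\mathsf w(T)\big)$.
\end{lemma}

\begin{proof}
For $f\in C_c^\infty(I)$, the operators $[T,P]f(T)$, $[f(T),P]$ and $(P-P_0)f(T)$ are trace-class. Under {\bf (H1)}, this follows from the decay of the symbol \cite[section 5.1]{QB}. For a matrix, it follows from Lemma \ref{lem:conf} and the rapid off-diagonal decay of $f(T)$, which make the entries summable. The Helffer--Sj\"ostrand formula and cyclicity of the trace give, for $f,k\in C_c^\infty(I)$,
\[
\Tr[f(T),P]k(T)=\Tr[T,P]f'(T)k(T),\qquad\Tr[T,P]f'(T)=\Tr[f(T),P]=0;
\]
see the proof of \cite[Proposition 5.4]{QB}, which uses only these trace-class properties. With $U=1+\mathsf w(T)$, we obtain
\[
\Tr(UPU^*-P)=\Tr[U,P]U^*=\Tr[T,P]\,\big(\mathsf w'(1+\bar{\mathsf w})\big)(T)=2\pi\sigma_I(T).
\]
The left-hand side is unchanged when $P$ is replaced by $P_0$, since $(P-P_0)\mathsf w(T)$ is trace-class. It then equals the index of $P_0UP_0$ on the range of $P_0$ \cite{ASS}, which is the index of $1+P_0\mathsf w(T)$.
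\end{proof}

\subsection{Proofs of Theorem \ref{thm:int} and Proposition \ref{prop:zero}}

\begin{proof}[Proof of Theorem \ref{thm:int}]
For $y>y_0$, the bundle $\mE_+$ is pulled back from a circle, and is therefore trivial. Let $p$ be the projector onto $\mE_+$. We extend a trivialization to all $y$ by solving $\partial_y\upsilon=[\partial_yp,p]\upsilon$. Since $\partial_yp$ vanishes for $|y|>y_0$, all derivatives of $\upsilon$ are bounded. Thus $\fc(H)=0$.

\emph{Part 1.} By {\bf (H1)}, there is a Lipschitz function $a(y)$, equal to $1$ outside a strip, with $\|a\Phi(H)\|\le1/6$. Lemma \ref{lem:loc} and the first claim of Lemma \ref{lem:F}(2), whose proof does not use compactness, give
\[
\|a\Phi(H_h)\|\le\|a\Phi(H)\|+\|J\Phi(H_h)J^*-\Phi(H)\|+Ch\le1/3
\]
for small $h$. So Lemmas \ref{lem:conf} and \ref{lem:index} apply to $H_h$.

We also have $\|J\mathsf w(H_h)J^*-\mathsf w(H)\|\to0$. For small $h$, the operators $1+P_0J\mathsf w(H_h)J^*$ and $1+P_0\mathsf w(H)$ therefore have the same index. The operator $P_0J-JP_0$ decays exponentially away from $x=0$, and $\mathsf w(H_h)$ decays exponentially away from $y=0$. Their product is compact. Hence the common index is that of $1+JP_0\mathsf w(H_h)J^*$, which is the index of $1+P_0\mathsf w(H_h)$. Lemma \ref{lem:index} gives $\sigma_I(H_h)=\sigma_I(H)$. This holds for every admissible $\varphi$, since $\Tr[H_h,P]f'(H_h)=0$ for $f\in C_c^\infty(I)$.

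\emph{Part 2.} Fix $h$, and let $Q_2$ project onto the nodes of $[-2L,2L]^2$. We regard $H_{h,L}$ and $H_h$ as acting on the union of their index sets. Approximating $t^{-1/2}$ by polynomials of degree a small multiple of $L$ gives $\|(H_{h,L}-H_h)Q_2\|\le Ce^{-cL}$. Exponential locality gives $\|(1-Q_2)e^{itH_h}Q\|\le Ce^{C|t|-cL}$. By Duhamel's formula,
\[
\|(e^{itH_{h,L}}-e^{itH_h})Q\|\le\min\big(2,\ C|t|e^{C|t|-cL}\big).
\]
The Fourier transform of $\gamma_L$ has modulus $e^{-t^2/4L}$. Splitting the time integral at a small multiple of $L$, we find
$\|(\gamma_L(H_{h,L})-\gamma_L(H_h))Q\|\le Ce^{-cL}$.
The difference $Q[H_{h,L},P_L]-Q[H_h,P]$ obeys the same bound, and $Q$ has rank $O(L^2)$. Therefore
\[
\tilde\sigma_L=\Tr\,iQ[H_h,P]\gamma_L(H_h)+O(e^{-cL}).
\]
Let $\theta\in C_c^\infty(I)$ equal $1$ near $E_0$, with $0\le\theta\le1$. Replacing $\gamma_L$ by $\theta\gamma_L$ costs $O(e^{-cL})$. We may then remove $Q$ at the same cost. Indeed, the trace norm of $(1-Q)[H_h,P]e^{-\eta|y|}$ is exponentially small, while $\|e^{\eta|y|}(\theta\gamma_L)(H_h)\|\le C\sqrt L$ by Lemma \ref{lem:conf}. Finally, part 1 gives
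\[
\Tr\,i[H_h,P](\theta\gamma_L)(H_h)=\sigma_I(H)\int\theta\gamma_L\,dE=\sigma_I(H)+O(e^{-cL}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Let $\Gamma$ be the diagonal matrix with entries $\pm1$ according to the nonzero component of $\phi_j$, so that $\sigma_3J=J\Gamma$. Then $H_h=\mathsf D+J^*\mu J\,\Gamma$, where $\mathsf D$ anticommutes with $\Gamma$. For $0\le t\le1$, consider
\[
T_t=tH_h+(1-t)\mu\,\Gamma,
\]
where the last $\mu$ acts diagonally on the nodes. The difference between $T_t$ and $T_t^\pm=t\mathsf D+\mu_\pm\Gamma$ decays exponentially as $y\to\pm\infty$. Since $(T_t^\pm)^2=t^2\mathsf D^2+\mu_\pm^2$, we have $\Phi(T_t^\pm)=0$. Approximating $\Phi$ uniformly by polynomials shows that $\|1_{|y|>y_1}\Phi(T_t)\|\to0$ as $y_1\to\infty$. Lemmas \ref{lem:conf} and \ref{lem:index} thus apply for every $t$. The index in Lemma \ref{lem:index} is continuous in $t$, so $\sigma_I(H_h)=\sigma_I(T_0)$. The latter vanishes because $T_0$ commutes with $P$.
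\end{proof}

\appendix
\section{Index theory, semiclassical calculus and approximation spaces}

\paragraph{Toeplitz indices.} Let $X$ be closed and $P_+=1_{(0,\infty)}(H)$. Let $Y$ be a finite complex and let $y\mapsto u_y\in C^\infty(X;U(N))$ be continuous on $Y$. The operators $1+P_+(u_y-1)$ form a Fredholm family, with an index in $K^0(Y)$.

\begin{proposition}\label{prop:index}
(a) If this index vanishes for all $Y$, $N$ and $u$, then $\fc(H)=0$.

(b) Let $d$ be odd and $Y$ a point. If $u$ equals $1$ outside a coordinate ball and generates the compactly supported $K^1$ of that ball, then the index is $\pm\nu(H)$.
\end{proposition}

Both statements are classical. Part (b) is a case of the index theorem for Toeplitz operators \cite{BD}. For part (a), the family index is the slant product of $[u]\in K^1(X\times Y)$ with the $K$-homology class $[H]\in K_1(X)$. The Poincar\'e duality isomorphism $K^1(T^*X)\cong K_1(X)$ sends $\fc(H)$ to $[H]$ \cite{BD,Kas}. When $Y$ is a Spanier--Whitehead dual of $X$ with a base point added, in a dimension of the appropriate parity, the slant product with the duality class is injective \cite{Atiyah}.

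\paragraph{Semiclassical calculus.} We use the classes $\Psi_\hbar^l$ of \cite[Chapters 4 and 14]{Zworski} for sections of bundles, with uniform symbol bounds when $X=\Rm^d$. The principal symbol is multiplicative, and its kernel in $\Psi_\hbar^l$ is $\hbar\Psi_\hbar^{l-1}$. Operators in $\Psi_\hbar^0$ are uniformly bounded on $L^2$. The wavefront set of a product lies in the intersection of the wavefront sets, and an operator with empty wavefront set is $O(\hbar^\infty)$. For $\psi\in C_c^\infty$, the operator $\psi(\hbar^2\Delta)$ has principal symbol $\psi(|\xi|^2)$ and wavefront set in the support of this function. It is microlocally the identity on open sets where this function equals $1$. The kernel of $B\in\Psi_\hbar^0$ satisfies, for every $n>d$,
\begin{equation}\label{eq:kernel}
|B(x,x')|\le C_n\hbar^{-d}\big(\dist(x,x')/\hbar\big)^{-n},\qquad\dist(x,x')\ge\hbar.
\end{equation}

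\paragraph{Partition of unity spaces.} See \cite{MB} and \cite[Chapter 4]{BS}. A quasi-uniform mesh carries a smooth partition of unity $\rho_j$ such that $\rho_j$ is supported within distance $2h$ of $x_j$, equals $1$ on the ball $D_j$ of radius $c_0h/4$, and has derivatives of order $l$ bounded by $C_lh^{-l}$. Near each $x_j$, fix coordinates and a frame with uniform bounds. The space $V^0$ consists of the $L^2$ sections $\sum_j\rho_jp_j$, where $p_j$ is a polynomial of degree less than $r$ in these coordinates and this frame. Since $v=p_j$ on $D_j$, the products of $\rho_j$ with normalized monomials form a basis satisfying (S1).

Let $\mI w=\sum_j\rho_jp_j$, where $p_j$ is the Taylor polynomial of $w$ averaged over $D_j$. Then $\mI$ is a projector onto $V^0$. For integers $0\le t\le r$ and $s\ge t$,
\begin{align}
\|w-\mI w\|&\le Ch^t\|w\|_t,\label{eq:F1}\\
\|\mI w\|_s&\le C_sh^{t-s}\|w\|_t.\label{eq:F2a}
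\end{align}
The first bound is the Bramble--Hilbert lemma. For the second, write $\mI w=p_j+\sum_k\rho_k(p_k-p_j)$ on the support of $\rho_j$. Derivatives of $p_k-p_j$ of order at most $t$ are estimated by comparing both polynomials with $w$. Higher derivatives are estimated by the inverse inequality for each polynomial.

\end{document}
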